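\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\sfV}{\mathsf V}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Scheduling under high uncertainty with two moments only:\\ jump limits and sharp rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the heavy traffic game of Atar, Castiel and Shadmi, in which a controller schedules a multitype single server queue and an adversary selects the job size distributions. They proved that the value converges to the solution of a second order HJB equation when fourth moments are bounded and variances are bounded away from zero. We determine the asymptotics of the value with both hypotheses removed. The limit is governed by a nonlocal HJB equation. For uncertainty classes defined by mean and variance alone, it can be strictly larger than the diffusion value, and we give a necessary and sufficient condition for equality. We also obtain sharp rates of convergence. Under the original hypotheses, if the moment sets converge at rate $n^{-1/2}$, the error is $O(n^{-1/2})$ when the smallest $c\mu$ index is unique, and is of exact order $n^{-1/4}$ when it is not.

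\medskip\noindent{\bf AMS subject classification:} 60K25; 93E20; 91A15; 60G51

\medskip\noindent{\bf keywords:} heavy traffic; model uncertainty; $c\mu$ rule; nonlocal HJB equation; rate of convergence
\end{abstract}

\section{Introduction}

\subsection{Background, motivation and setting}

Heavy traffic approximations use little information about the underlying distributions, which makes them natural tools under model uncertainty. Cohen \cite{Coh} and Cohen and Saha \cite{CS} studied scheduling games in which an adversary perturbs a Markovian model by an amount that vanishes with the scaling parameter $n$. Atar, Castiel and Shadmi \cite{ACS} introduced the high uncertainty regime. There the adversary picks the law of each job size from a class within which means differ by $O(n^{-1/2})$ and variances by $O(1)$, while a system controller (SC) schedules the server. They showed that the $c\mu$ rule is asymptotically optimal (AO). Their main theorem \cite[Theorem 2]{ACS} states that the value $V^n$ of the game converges to $u(0)$, where $u$ solves a second order Hamilton--Jacobi--Bellman (HJB) equation. It assumes bounded fourth moments and variances bounded away from zero, and it gives no rate. We know of no later improvement of it.

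One aim of \cite{ACS} is to describe uncertainty through the first two moments. However, the class of \emph{all} laws with prescribed mean and variance has unbounded fourth moments, so it is not covered. In this class a job can have size of order $\sqrt n$ with probability of order $1/n$, which makes the scaled workload jump. If the law is held fixed, such jumps only lower the limiting cost, so one might expect the diffusion formula to survive. We show that it fails in general, and we find the formula that replaces it.

Several of our tools have a history. Comparing generators is a known way to bound the error of diffusion approximations of controlled queues \cite{HG}. Mollifying a supersolution is Krylov's method, which he applied to Peng's central limit theorem in \cite{Kry}; see \cite{Song} for a recent rate in that theorem. Processes with uncertain L\'evy characteristics are studied in \cite{NN}, and robust limit theorems with stable jumps in \cite{HJLP,JHL}. Control of the jump size at a fixed variance is studied in \cite{BMR}. These results do not cover the present game. We also use Kolmogorov's canonical measure \cite{GK} and Kingman's argument for bounding waiting times \cite{Kin}.

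\subsection{Results}

Our only standing assumption, besides critical load, is that the scaled drifts and the variances are bounded.

Theorem \ref{t1} reduces the game to a control problem for the total workload. The error is $O(n^{-1/2})$ if the smallest $c\mu$ index is unique. If it is shared by two types the error is $O(n^{-1/4})$, and the SC can then beat the $c\mu$ rule by an amount of this order.

Theorem \ref{t2} is the main result. It approximates $V^n$ within $O(n^{-1/4})$ by the smallest supersolution of a nonlocal HJB equation, and identifies all limit points of $V^n$. Under a nondegeneracy condition and without a tie, the error is $O(n^{-1/2})$. The sharper bound rests on a structural property of the solution $u$, namely that $1-u'$ is log-concave.

Two special cases follow. Theorem \ref{t3} extends the theorem of \cite{ACS} to Lindeberg's condition and degenerate variances, and gives sharp rates in the uniformly elliptic case. Theorem \ref{t4} solves the game for classes defined by mean and variance alone.

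\subsection{Organization of the paper}

The model and the results are stated in \S\ref{s2}, and \S\ref{s3} discusses them and shows that the rates are sharp. Theorem \ref{t1} is proved in \S\ref{s4}. The HJB equation is solved in \S\ref{s5}. Theorem \ref{t2} is proved in \S\ref{s6}, and Theorems \ref{t3} and \ref{t4} in \S\ref{s7}.

\subsection{Notation}

We put $\eps=n^{-1/2}$ and $\alpha=n/(n+1)$. For a random sequence $Y$, its discounted average is
\[
\av{Y}=(1-\alpha)\sum_{k\ge0}\alpha^k\,\E Y_k .
\]
For an interval $I$, $I^\delta$ is its closed $\delta$-neighborhood. Hausdorff distance is denoted by $d_{\rm H}$. The letters $c$ (large) and $c_0$ (small) denote positive constants that may change from line to line. Unless stated otherwise, they depend only on the parameters $L,h,\mu,M$ introduced below. All estimates are for sufficiently large $n$.

\section{Model and results}\label{s2}

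\subsection{Queueing model and game setting}

The model is that of \cite{ACS}, with time multiplied by $n$. There are $L$ types of jobs. At each time $k=1,2,\dots$ one job of each type $\ell$ arrives, of size $J^\ell_k\ge0$. Put $J_k=\sum_\ell J_k^\ell$ and $A^\ell_k=\sum_{i\le k}J_i^\ell$, and let $\cF_k$ be generated by the sizes up to time $k$. The system starts empty. The server works at unit rate, and $B^\ell(s)$ is the work it has devoted to type $\ell$ by time $s$. Within a type, service is in order of arrival. Thus job $j$ of type $\ell$ leaves at the first time $s\ge j$ with $B^\ell(s)\ge A_j^\ell$. (The requirement $s\ge j$ matters only for jobs of size zero.) Let $Q^\ell(s)$ be the number of type-$\ell$ jobs present at time $s$.

For each $\ell$ and $n$, a nonempty Borel set $\Pi^{\ell n}$ of laws on $\R_+$ is given, and $\Pi^n=\prod_\ell\Pi^{\ell n}$. A \emph{control} $a$ of the adversary selects $\cF_{k-1}$-measurable $\pi_k\in\Pi^n$. Given $\cF_{k-1}$, the sizes $J_k^\ell$ are independent with laws $\pi_k^\ell$. A \emph{strategy} $\beta$ of the SC is a measurable causal map from the laws and sizes to $B$, which is work conserving and keeps all workloads nonnegative. As in \cite{ACS}, the SC sees the size of a job when it arrives. Given $h\in(0,\infty)^L$, the cost and the value are
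\[
C^n(\beta,a)=n^{-3/2}\,\E\int_0^\infty e^{-s/n}\,h\cdot Q(s)\,ds,\qquad V^n=\inf_\beta\sup_a C^n(\beta,a).
\]
The total workload just before time $k+1$ does not depend on $\beta$. It satisfies
\[
W_0=0,\qquad W_k=(W_{k-1}+J_k-1)^+ .
\]

Fix rates $\mu^\ell>0$ and put $m^\ell=1/\mu^\ell$. For a law $\pi$ of type $\ell$ with mean $\xi^\pi$, let $b^\pi=\sqrt n(\xi^\pi-m^\ell)$ and let $q^\pi$ be half its variance. Put $K^{\ell n}=\{(b^\pi,q^\pi):\pi\in\Pi^{\ell n}\}$.

\begin{assumption}\label{as}
$\sum_\ell m^\ell=1$, and the sets $K^{\ell n}$ are bounded uniformly in $n$.
\end{assumption}

This assumption is in force throughout. Fix $M\ge1$ such that $\sum_\ell|b^{\pi^\ell}|\le M$ and $\frac12\E(J_k-1)^2\le M$ under every $\pi\in\Pi^n$. Label the types and scale $h$ so that $1=h^1\mu^1\le\dots\le h^L\mu^L$. There is a \emph{tie} if $L\ge2$ and $h^2\mu^2=1$. Set
\[
r_n=n^{-1/4}\ \text{ if there is a tie},\qquad r_n=n^{-1/2}\ \text{ otherwise}.
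\]

\subsection{Main results}

Let $\beta^*$ be the nonpreemptive $c\mu$ rule, which always starts a job of the highest label available. Put $U^n(a)=\eps\av{W}$.

\begin{theorem}\label{t1}
The following hold uniformly in the control $a$.
\begin{enumerate}
\item $|C^n(\beta^*,a)-U^n(a)|\le cn^{-1/2}$.
\item $C^n(\beta,a)\ge U^n(a)-cr_n$ for every strategy $\beta$.
\item Suppose that there is a tie and that $\int|x-\xi^\pi|\,\pi(dx)$ is bounded away from zero over $\pi\in\Pi^{1n}$ and large $n$. Then there is a strategy $\beta^\circ$, not depending on $a$, with $C^n(\beta^\circ,a)\le U^n(a)-c_0n^{-1/4}$. Here $c_0$ also depends on the assumed lower bound.
\end{enumerate}
\end{theorem}

\paragraph{Modes.}
For $z\in\R$ let $\tau_z$ be the law of $zD$, where $D$ has density $2(1-t)$ on $[0,1]$. Thus $\tau_0$ is the unit mass at $0$. Taylor's formula reads
\begin{equation}\label{taylor}
\int f''(w+s)\,\tau_z(ds)=\frac{2}{z^2}\big(f(w+z)-f(w)-zf'(w)\big),\qquad z\neq0 .
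\end{equation}
A \emph{mode} is a pair $\theta=(b,\nu)$ with $|b|\le M$ and $\nu=\int\tau_z\,\kappa(dz)$, where $\kappa$ is a measure on $[-1,\infty)$ of mass at most $M$. It is \emph{one-sided} if $\kappa$ is supported on $\R_+$. On $(0,\infty)$, every such $\nu$ has a convex nonincreasing density, which is therefore at most $M/s$ at the point $s$. For a mode $\theta$ and a set $\cK$ of modes, define
\[
\cL_\theta f(w)=bf'(w)+\int f''(w+s)\,\nu(ds),\qquad \HH_\cK f=\sup_{\theta\in\cK}\cL_\theta f .
\]
By \eqref{taylor}, one-sided modes generate L\'evy processes without negative jumps. The mode $(b,q\tau_0)$ gives $bf'+qf''$.

For $\pi\in\Pi^n$ let $X=\eps(\sum_\ell J^\ell-1)\ge-\eps$, where the $J^\ell$ are independent with laws $\pi^\ell$. Let $\theta(\pi)$ be the mode with $b=n\E X=\sum_\ell b^{\pi^\ell}$ and $\kappa(dz)=\frac n2z^2\,\PP(X\in dz)$. Then
\begin{equation}\label{gen}
\cL_{\theta(\pi)}f(w)=n\,\E[f(w+X)-f(w)] ,
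\end{equation}
and we use this formula also for nonsmooth $f$. Put $\cK^n=\{\theta(\pi):\pi\in\Pi^n\}$. Let $\cK^n_+$ be obtained from $\cK^n$ by moving the mass that each $\kappa$ has on $[-\eps,0)$ to the origin.

We use a variant of the L\'evy metric. Let $d(\theta,\theta')$ be the infimum of those $\delta\in(0,1)$ for which
\[
|b-b'|\le\delta,\qquad \nu(I)\le\nu'(I^\delta)+\delta,\qquad \nu'(I)\le\nu(I^\delta)+\delta
\]
for all compact intervals $I\subset(-\infty,1/\delta]$. Put $d=1$ if there is no such $\delta$. This metrizes convergence of $b$ together with vague convergence of $\nu$. By Helly's theorem applied to $\kappa$, the one-sided modes form a compact space. Note that $d_{\rm H}(\cK^n,\cK_+^n)\le\eps$.

\paragraph{The HJB equation.}
Let $\cG$ be the set of convex functions $f:\R\to\R$ that are constant on $(-\infty,0]$ and for which $f(w)-w^+$ is bounded. They are nondecreasing and $1$-Lipschitz. Let $\cD$ consist of those $f\in\cG$ whose derivative is the integral of a bounded right-continuous function $f''$. In particular $f'(0)=0$ for $f\in\cD$. Let
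\[
\cD_\lambda=\{f\in\cD:\ e^{\lambda w}f''(w)\text{ is nondecreasing}\}.
\]
For a nonempty set $\cK$ of modes consider
\begin{equation}\tag{HJB}\label{hjb}
\HH_\cK u(w)-u(w)+w=0,\qquad w\ge0 .
\end{equation}
A \emph{supersolution} (\emph{subsolution}) is a function in $\cD$ for which the left side is $\le0$ ($\ge0$). Define
\[
\sfV(\cK)=\inf\{f(0):f\text{ is a supersolution}\}.
\]
Since $w^++e^{-w^+}+2M$ is a supersolution, $0\le\sfV(\cK)\le 2M+1$.

A one-sided mode has the convex Laplace exponent $\psi_\theta(\lambda)=-b\lambda+\lambda^2\int e^{-\lambda s}\nu(ds)$. Let $\Phi(\theta)\in(0,\infty]$ be the positive root of $\psi_\theta=1$, with $\Phi(\theta)=\infty$ if there is none. It is finite if, for example, $\nu(\{0\})>0$ or $b<0$. A set $\cK$ of one-sided modes is \emph{nondegenerate} if its largest drift is attained at some mode $\theta^*$ with $\Phi^*:=\Phi(\theta^*)<\infty$. Nothing is required of the other modes.

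\begin{proposition}\label{p1}
Let $\cK$ be a nonempty set of one-sided modes.
\begin{enumerate}
\item Every subsolution lies below every supersolution.
\item If $\cK$ is nondegenerate, then \eqref{hjb} has a unique solution $u\in\cD$, and $u(0)=\sfV(\cK)$. Moreover, $1-u'$ is log-concave and $u\in\cD_{\Phi^*}$.
\end{enumerate}
\end{proposition}

\begin{theorem}\label{t2}
Let $\cK$ be a nonempty set of one-sided modes, and put $d_n=d_{\rm H}(\cK^n,\cK)$.
\begin{enumerate}
\item One has
\[
|V^n-\sfV(\cK)|\le c\,(n^{-1/4}+d_n^{1/2}).
\]
In particular, $|V^n-\sfV(\cK^n_+)|\le cn^{-1/4}$. The limit points of $V^n$ are exactly the numbers $\sfV(\cK)$ with $\cK$ a Hausdorff limit point of $\cK_+^n$.
\item If $\cK$ is nondegenerate then, with $c$ depending also on an upper bound for $\Phi^*$,
\[
|V^n-u(0)|\le c\,(r_n+d_n).
\]
Moreover, let $\delta>d_n$, and let the adversary choose $\pi_k$ to maximize $\cL_{\theta(\pi)}u(\eps W_{k-1}+\delta)$ over $\Pi^n$ to within $\delta$. Then the cost is at least $u(0)-c(r_n+\delta)$ under every strategy.
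\end{enumerate}
\end{theorem}

\paragraph{Two special cases.}
Suppose that $K^{\ell n}\to K^\ell$ in $d_{\rm H}$, where $K^\ell\subset\R\times\R_+$ is compact. Let $K=K^1+\dots+K^L$ be the Minkowski sum, and put $\cK_{\rm diff}=\{(b,q\tau_0):(b,q)\in K\}$. Define
\[
\delta_n=\sum_\ell d_{\rm H}(K^{\ell n},K^\ell),\qquad
\rho_n=\max_\ell\sup_{\pi\in\Pi^{\ell n}}\int x^2\min(1,\eps x)\,\pi(dx).
\]
Lindeberg's condition is $\rho_n\to0$. A bounded moment of order $2+\gamma\le3$ gives $\rho_n=O(n^{-\gamma/2})$. In the next two theorems the constants may also depend on the sets $K^\ell$ and on the moment bounds assumed.

\begin{theorem}\label{t3}
\begin{enumerate}
\item If $\rho_n\to0$, then $V^n\to\sfV(\cK_{\rm diff})$.
\item Suppose that all $K^\ell\subset\R\times(0,\infty)$, and let $u\in\cD$ solve
\begin{equation}\label{loc}
\max_{(b,q)\in K}\{bu'+qu''\}-u+w=0,\qquad w\ge0 .
\end{equation}
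Then $|V^n-u(0)|\le c\,(r_n+\rho_n+\delta_n)$.
\item Suppose in addition that third moments are bounded and $\delta_n=O(n^{-1/2})$. Without a tie, $|V^n-u(0)|\le cn^{-1/2}$. With a tie,
\[
c_0n^{-1/4}\le u(0)-V^n\le cn^{-1/4}.
\]
\end{enumerate}
\end{theorem}

Equation \eqref{loc} is the HJB equation of \cite{ACS}, so Theorem \ref{t3} contains the convergence $V^n\to u(0)$ proved there. For classes defined by two moments, $u''$ must be replaced by
\[
\cM f(w)=\sup_{z>0}\frac2{z^2}\big(f(w+z)-f(w)-zf'(w)\big)\ \ge f''(w).
\]

\begin{theorem}\label{t4}
Let $K^\ell\subset\R\times(0,\infty)$ be compact, and let $\Pi^{\ell n}$ be the set of all laws on $\R_+$ with $(b^\pi,q^\pi)\in K^\ell$. Let $u$ solve \eqref{loc}.
\begin{enumerate}
\item There is a unique $\bar u\in\cD$ with
\begin{equation}\label{mom}
\max_{(b,q)\in K}\{b\bar u'+q\,\cM\bar u\}-\bar u+w=0,\qquad w\ge0,
\end{equation}
and $|V^n-\bar u(0)|\le cr_n$.
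\item One has $\bar u(0)\ge u(0)$, with equality if and only if $u''$ is nonincreasing on $\R_+$.
\item If $K=\{(b_1,q_1),(b_2,q_2)\}$ with $b_1>b_2$ and $q_1<q_2$, then $\bar u(0)=u(0)$ if and only if
\[
b_2(b_2-b_1)\le q_1 .
\]
\end{enumerate}
\end{theorem}

\section{Comments and examples}\label{s3}

\subsection{On jumps and the drift-variance tradeoff}

For a single one-sided mode with $\Phi=\Phi(\theta)<\infty$, substitution shows that the solution of \eqref{hjb} is
\begin{equation}\label{single}
u(w)=w+b+e^{-\Phi w}/\Phi,\qquad w\ge0 .
\end{equation}
For a given drift and a given mass of $\nu$, the root $\Phi$ is smallest when $\nu$ sits at the origin. So jumps do not help an adversary who never switches.

Switching changes this. In the two-point problem of Theorem \ref{t4}(3), discussed in \cite[\S3.1]{ACS}, the adversary prefers the larger variance near the origin and the larger drift far from it. The function $u''$ may increase just below the switching level, and there the variance is better spent on a jump. For example, if $L=1$ and $K=\{(0,1),(-2,2)\}$, then $\lim V^n>u(0)$. Thus the higher moment hypothesis in \cite{ACS} cannot simply be deleted.

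\subsection{On ties}

A queue of about $\sqrt n$ jobs has a total size that fluctuates by about $n^{1/4}$. If two types have the same index, the SC can serve first the type whose jobs happen to be shorter, at no first order cost. This is Smith's ratio rule \cite{Smi} applied to blocks of jobs, and it is the source of the rate $n^{-1/4}$. We determine the order of this gain but not its constant.

\subsection{Examples: sharpness of the rates}

\paragraph{The rate $n^{-1/4}$.}
Take two tied types whose sizes are $\frac12\pm\frac14$ with equal probabilities. Then $d_{\rm H}(\cK^n,\cK_{\rm diff})\le\eps$, and $\sfV(\cK^n_+)=u(0)+O(\eps)$ by \eqref{single}. By Theorem \ref{t3}(3), the term $n^{-1/4}$ cannot be improved in either part of Theorem \ref{t2}.

\paragraph{The terms $n^{-1/2}$, $d_n$ and $d_n^{1/2}$.}
Let $L=1$ and $J_k=1\pm\sigma$ with equal probabilities, where $0<\sigma\le1$. Job $j$ stays for a time $W_{j-1}+J_j$, so
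\[
V^n=\eps\sum_{j\ge1}e^{-j/n}\,\E\big[1-e^{-(W_{j-1}+J_j)/n}\big].
\]
Let $\zeta$ be an independent time with $\PP(\zeta\ge k)=e^{-k/n}$. Then $W_\zeta$ is distributed as the maximum of the random walk up to time $\zeta$. Hence $\PP(W_\zeta\ge k\sigma)=e^{-kx}$, where $\cosh x=e^{1/n}$. This gives $\E W_\zeta=\sigma(\sqrt{n/2}-\frac12)+O(\eps)$ and $\E W_\zeta^2=\sigma^2n+O(\sqrt n)$. Expanding the exponential, uniformly in $\sigma$,
\[
V^n=\frac\sigma{\sqrt2}+\Big(1-\frac\sigma2-\frac{\sigma^2}2\Big)n^{-1/2}+O(n^{-1}).
\]
For $\sigma=\frac12$ we have $u(0)=\sigma/\sqrt2$, so the rate $n^{-1/2}$ is attained. Letting $\sigma$ tend slowly to $\frac12$ shows that the terms $d_n$ and $\delta_n$ are needed. Letting $\sigma$ tend slowly to $0$, with $\cK=\{(0,0)\}$, gives $\sfV(\cK)=0$ and $d_n\le\sigma^2/2$. So the exponent in $d_n^{1/2}$ is sharp, and nondegeneracy cannot be dropped from Theorem \ref{t2}(2).

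\paragraph{The term $\rho_n$.}
Let $L=1$, $0<\gamma<1$ and $p_n=n^{-\gamma/2}$. Let $J_k=1+\sqrt n$ with probability $2p_n/n$. Otherwise let $J_k$ take two values near $1\pm\frac12$, chosen so that $b=0$ and $q=\frac18$. The moment of order $2+\gamma$ is bounded, and $\rho_n$ is of order $p_n$. The mode is within $\eps$ of $(0,(\frac18-p_n)\tau_0+p_n\tau_1)$, whose root $\Phi$ satisfies
\[
\Phi^{-2}=\tfrac18-p_n\int(1-e^{-\Phi s})\,\tau_1(ds).
\]
By Theorem \ref{t2}(2) and \eqref{single}, $\sqrt{1/8}-V^n$ is of exact order $p_n$.

\section{AO of the $c\mu$ policy}\label{s4}

Let $W_k^\ell=A_k^\ell-B^\ell(k+1)$ and $H_k=\sum_{\ell\ge2}W_k^\ell$. Let $Q_k^\ell$ be the number of the first $k$ jobs of type $\ell$ that have not left by time $k+1$. Since service within a type is in order of arrival,
\begin{equation}\label{fifo}
\sum_{i=k-Q_k^\ell+2}^kJ_i^\ell\ \le\ W_k^\ell\ \le\sum_{i=k-Q_k^\ell+1}^kJ_i^\ell .
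\end{equation}
Theorem \ref{t1} follows from five lemmas, which are proved in \S\ref{s42}.

\subsection{Proof of Theorem \ref{t1}}

\begin{lemma}\label{l1}
Let $\xi_k$ be adapted, with $\E[\xi_k^2|\cF_{k-1}]\le c$ and $\E[\xi_k|\cF_{k-1}]\le-\gamma<0$.
\begin{enumerate}
\item Let $Z\ge0$ be adapted, with $Z_0=0$ and $Z_k^2\le(Z_{k-1}+\xi_k)^2+\zeta_k$, where $\zeta\ge0$ and $\av\zeta\le c$. Then $\av Z\le c/\gamma$. This applies to $Z_k=\max_{0\le r\le k}\sum_{i=k-r+1}^k\xi_i$.
\item Suppose that $\xi_k\ge-1$. For a finite stopping time $\sigma$ and an $\cF_\sigma$-measurable $x\ge0$, put
\[
T_\sigma(x)=\min\Big\{t\ge0:x+\sum_{i=1}^t\xi_{\sigma+i}\le0\Big\}.
\]
Then $\E[T_\sigma(x)^2|\cF_\sigma]\le c(1+x)^2$. If all conditional means are within $M\eps$ of $-m$, then
\[
\big|m\,\E[T_\sigma(x)|\cF_\sigma]-x\big|\le c(1+\eps x).
\]
\item If $\xi_k\le c$, then $\E\big(\sup_{r\ge0}\sum_{i=j+1}^{j+r}\xi_i\big)^2\le c$ for all $j$.
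\end{enumerate}
In parts 2 and 3 the constants depend on $\gamma$.
\end{lemma}

\begin{lemma}\label{l2}
One has $\av{W^2}\le cn$, and $\E W_k^2\le cn$ for $k\le2n$. For every strategy,
\[
|C^n(\beta,a)-\eps\av{h\cdot Q}|\le c\eps .
\]
\end{lemma}

\begin{lemma}\label{l3}
For every strategy and every $\eta>0$, with $c_\eta$ depending also on $\eta$,
\[
\av W-(1+\eta)\av H-c_\eta\ \le\ m^1\av{Q^1}\ \le\ \av W+c .
\]
\end{lemma}

\begin{lemma}\label{l4}
Under $\beta^*$, $\av H+\sum_{\ell\ge2}\av{Q^\ell}\le c$.
\end{lemma}

\begin{lemma}\label{l5}
Under the hypotheses of Theorem \ref{t1}(3), there is a strategy with $\av{h\cdot Q}\le\av W-c_0n^{1/4}$ for all $a$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t1}]
Recall that $h^1=m^1$. Part 1 follows from Lemmas \ref{l2}--\ref{l4}, and part 3 from Lemmas \ref{l2} and \ref{l5}.

For part 2, let $2M\eps\le\gamma\le1$ and $Z_k^\ell=\max_{0\le r\le k}\sum_{i=k-r+1}^k(J_i^\ell-m^\ell-\gamma)$. By \eqref{fifo} and Lemma \ref{l1}(1),
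\[
W_k^\ell\le(m^\ell+\gamma)Q_k^\ell+Z_k^\ell,\qquad \av{Z^\ell}\le c/\gamma .
\]
Take $\gamma=n^{-1/4}$ and sum over $\ell$, using $m^\ell\le h^\ell$. This gives
\[
\av{h\cdot Q}\ge(1-c\gamma)\av W-c/\gamma\ge\av W-cn^{1/4}.
\]
If there is no tie, fix instead $\gamma,\eta>0$ with $h^\ell\ge(1+\eta)(m^\ell+\gamma)$ for all $\ell\ge2$. Then $\sum_{\ell\ge2}h^\ell\av{Q^\ell}\ge(1+\eta)\av H-c$, and Lemma \ref{l3} gives $\av{h\cdot Q}\ge\av W-c$. In both cases Lemma \ref{l2} completes the proof.
\end{proof}

\subsection{Proof of the lemmas}\label{s42}

\begin{proof}[Proof of Lemma \ref{l1}]
For part 1, we have $2\gamma\E Z_{k-1}\le\E Z_{k-1}^2-\E Z_k^2+c+\E\zeta_k$. Multiply by $\alpha^k$ and sum over $k\ge1$. The partial sums of $\alpha^k(\E Z_{k-1}^2-\E Z_k^2)$ are nonpositive, which gives the bound. The maximum in the statement satisfies $Z_k=(Z_{k-1}+\xi_k)^+$.

For part 2, condition on $\cF_\sigma$, write $T=T_\sigma(x)$, and let $S$ be the martingale part of the walk. The walk stays above $-1$ up to time $T$, so $\gamma(T\wedge t)\le x+1+S_{T\wedge t}$. Hence $\gamma\E T\le x+1$ and $\gamma^2\E T^2\le2(x+1)^2+c\E T$. The walk ends in $[-1,0]$, so optional stopping gives $|m\E T-x|\le1+M\eps\E T$.

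For part 3, use $e^y\le1+y+y^2$ for $y\le1$. It shows that $\exp(c_0\sum_{i=j+1}^{j+r}\xi_i)$ is a supermartingale in $r$ for small $c_0$. So the supremum has an exponential tail.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l2}]
We have
\[
\E W_k^2\le\E W_{k-1}^2+2M\eps\,\E W_{k-1}+c\le(1+\tfrac1{2n})\E W_{k-1}^2+c .
\]
Thus $\E W_k^2\le cn(1+\frac1{2n})^k$, which gives both moment bounds.

For $s\in[k,k+1)$ and $k\ge1$ we have $Q_k^\ell\le Q^\ell(s)\le Q_{k-1}^\ell+1$. So $C^n$ is within $c\eps$ of $\eps\sum_kp(1-p)^k\,\E\,h\cdot Q_k$, where $p=1-e^{-1/n}$. Now $|p-(1-\alpha)|\le cn^{-2}$, and the mean value theorem gives $\sum_kk\,|p(1-p)^k-(1-\alpha)\alpha^k|\le c$. Since $Q_k^\ell\le k$, the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l3}]
Use Lemma \ref{l1}(2) with $\xi_i=\sum_{\ell\ge2}J_i^\ell-1$ and $m=m^1$. Put
\[
Y_k^j=W_j+\sum_{i=j+1}^k\xi_i,\qquad \sigma_j=j+T_j(W_j),\qquad Q_k^*=\#\{j\le k:\sigma_j>k\}.
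\]
None of these depends on the strategy. Since $t-t^2/n\le\sum_{i<t}\alpha^i\le t$, Lemmas \ref{l1}(2) and \ref{l2} give
\begin{equation}\label{qstar}
|m^1\av{Q^*}-\av W|\le c\,(1+\eps\av W+\av{W^2}/n)\le c .
\end{equation}

\emph{Upper bound.} Suppose that job $j$ of type 1 is counted in $Q_k^1$. Then the server is busy on $[j+1,k+1]$. It works only on jobs that arrived by time $j$ and on jobs of types $\ell\ge2$, and it does not finish this work. Hence $Y_k^j>0$. The same holds at all indices between $j$ and $k$, so $\sigma_j>k$. Thus $Q^1_k\le Q_k^*$, and \eqref{qstar} gives the upper bound.

\emph{Lower bound.} For $k\ge j$ we have $Y_k^j\ge Y_k^{j-1}+J_j^1$, with equality if $W_j>0$. So $\sigma_j$ is nondecreasing in $j$. Put $m'=m^1/(1+\eta)$ and $\Gamma_j=\sup_{r\ge0}\sum_{i=j+1}^{j+r}(m'-J_i^1)$.

Fix $k$ with $Q_k^*>Q_k^1$, and let $j=k-Q_k^*+1$. This is the index with $\sigma_{j-1}\le k<\sigma_j$. Since $Y^j_k>0$,
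\[
W_k\ge W_j+\sum_{i=j+1}^k(J_i-1)>\sum_{i=j+1}^kJ_i^1 .
\]
Subtracting the upper bound on $W_k^1$ in \eqref{fifo} gives
\[
H_k\ge\sum_{i=j+1}^{k-Q_k^1}J_i^1\ge m'(Q_k^*-Q_k^1-1)-\Gamma_j .
\]
A given $j$ arises in this way only for $k\in[\sigma_j',\sigma_j)$, where $\sigma_j'=\max(j,\sigma_{j-1})$. Therefore
\begin{equation}\label{low}
m'\big(\av{Q^*}-\av{Q^1}-1\big)\le\av H+(1-\alpha)\sum_{j\ge1}\alpha^j\,\E[\Gamma_j(\sigma_j-\sigma_j')] .
\end{equation}
We claim that $Y^j_{\sigma_j'}\le J_j$. If $\sigma_{j-1}=j-1$, then $W_{j-1}=0$ and $Y_j^j=W_j\le J_j$. If $W_j=0$, then $\sigma_j=\sigma_j'=j$ and $Y^j_j=0$. In the remaining case $Y^j_{\sigma'_j}=Y^{j-1}_{\sigma_{j-1}}+J_j^1\le J_j^1$. This proves the claim.

Lemma \ref{l1}(2) at the stopping time $\sigma'_j$ now gives $\E(\sigma_j-\sigma_j')^2\le c\,\E(1+J_j)^2\le c$. Also $\E\Gamma_j^2\le c_\eta$ by Lemma \ref{l1}(3). By the Cauchy--Schwarz inequality, the last term in \eqref{low} is at most $c_\eta$. Combining this with \eqref{qstar} proves the lower bound.
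\end{proof}

\begin{proof}[Proof of Lemma \ref{l4}]
Let $Z_k$ be $H_k$ plus the residual work of the type-1 job, if any, that is in service just before time $k+1$. Let $\xi_k$ be as in the previous proof. If no type-1 job starts service in $[k,k+1)$, then $Z_k=(Z_{k-1}+\xi_k)^+$. Otherwise $H_k=0$, and $Z_k$ is at most the size of a type-1 job started in that interval.

So Lemma \ref{l1}(1) applies, with $\zeta_k$ the sum of the squared sizes of the type-1 jobs started in $[k,k+1)$. Indeed $\av\zeta\le c$, because each job starts once, and not before it arrives. Hence $\av H\le c$. Finally, \eqref{fifo} gives
\begin{equation}\label{qw}
\tfrac12m^\ell(Q_k^\ell-1)\le W_k^\ell+\max_{0\le r\le k}\sum_{i=k-r+1}^k(\tfrac12m^\ell-J_i^\ell),
\end{equation}
and Lemma \ref{l1}(1) bounds the average of the last term.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l5}]
\noindent{\bf Step 1.} Let $S$ be a sum of $r$ martingale differences $\chi_i$ with $\E|\chi_i|\ge c_0$ and $\E\chi_i^2\le c$. Burkholder's inequality \cite{Bur} states that $\|S\|_{3/2}\ge c_0\|(\sum\chi_i^2)^{1/2}\|_{3/2}$. The right side is at least $c_0r^{-1/2}\sum\E|\chi_i|\ge c_0\sqrt r$. Since $\E|S|^{3/2}\le(\E|S|\,\E S^2)^{1/2}$, we obtain
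\begin{equation}\label{bur}
\E|S|\ge c_0\sqrt r .
\end{equation}
By the hypothesis and the conditional independence of the types, this applies to the conditionally centered versions of $J_i$ and of $m^1J_i^2-m^2J_i^1$. It also applies conditionally on the past.

Let $n\le k\le2n$ and $r\le n$. Since $W_k\ge(\sum_{i=k-r+1}^k(J_i-1))^+$, we get $\E W_k\ge c_0\sqrt r-M\eps r$. Taking $r$ to be a small fixed fraction of $n$ gives $\E W_k\ge2c_1\sqrt n$ for a constant $c_1>0$. Put $N=\lfloor c_1\sqrt n\rfloor$. By Lemma \ref{l2} and the Paley--Zygmund inequality,
\begin{equation}\label{pz}
\PP(W_k\ge N)\ge c_0,\qquad n\le k\le2n .
\end{equation}

\noindent{\bf Step 2.} We define the strategy. Types $\ell\ge3$ get preemptive priority. By Lemma \ref{l1}(1) and \eqref{qw}, they contribute at most $c$ to $\av{h\cdot Q}$.

Divide the arrival times into frames $I=\{k+1,\dots,k+N\}$, where $k$ is a multiple of $N$. Jobs of types 1 and 2 are served frame after frame. Call $I$ \emph{loaded} if $W_k\ge N$. In a frame that is not loaded, jobs are served in order of arrival.

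The server does not reach a loaded frame before time $k+N+1$. By then the totals $S^\ell=\sum_{j\in I}J_j^\ell$ are known. It serves all type-1 jobs of the frame first if $m^1S^2\ge m^2S^1$, and all type-2 jobs first otherwise.

\noindent{\bf Step 3.} Let $\Lambda_j^\ell$ be the number of indices $i$ for which job $j$ of type $\ell$ is counted in $Q_i^\ell$. Put $\Lambda_I=\sum_{\ell\le2}\sum_{j\in I}m^\ell\Lambda_j^\ell$. We claim that
\begin{equation}\label{frame}
\E[\Lambda_I|\cF_k]\le\sum_{j\in I}\E[W_j+c(1+\eps W_j)|\cF_k]-c_0N^{3/2}1_{\{W_k\ge N\}} .
\end{equation}
Use Lemma \ref{l1}(2) with $\xi_i=\sum_{\ell\ge3}J_i^\ell-1$ and $m=m^1+m^2$. If $I$ is not loaded, the argument for the upper bound in Lemma \ref{l3} gives $\Lambda_j^\ell\le T_j(W_j)$, and \eqref{frame} follows.

Suppose that $I$ is loaded, and put $k'=k+N$. Let $P_j^\ell$ be the total size of the jobs of the frame that are scheduled after job $j$ of type $\ell$. The same argument gives $\Lambda_j^\ell\le k'-j+T_{k'}(W_{k'}-P_j^\ell)$. Hence
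\begin{equation}\label{fr2}
\E[\Lambda_I|\cF_{k'}]\le\frac{mN^2}2+NW_{k'}-\frac1m\sum_{\ell,j}m^\ell P_j^\ell+cN(1+\eps W_{k'}).
\end{equation}
By the choice of the order,
\[
\sum_{\ell,j}m^\ell P_j^\ell=\sum_{\ell\le2}m^\ell\sum_{i,j\in I,\ i>j}J_i^\ell+N\max(m^1S^2,m^2S^1).
\]
Since $\eps N\le c$, the expectation of this sum given $\cF_k$ is
\[
\tfrac12m^2N^2+\tfrac12N\,\E\big[|m^1S^2-m^2S^1|\,\big|\cF_k\big]+O(N),
\]
where in the first term $m^2$ stands for the square of $m=m^1+m^2$. By \eqref{bur}, the middle term is at least $c_0N^{3/2}-cN$. So the terms of order $N^2$ cancel in \eqref{fr2}. The server does not idle during a loaded frame, so $\E[W_{k'}|\cF_k]\le\E[W_j|\cF_k]+M\eps N$ for $j\in I$. This proves \eqref{frame}.

Multiply \eqref{frame} by $(1-\alpha)\alpha^k$, take expectations and sum over frames. For $j\in I$ we have $\alpha^j\le\alpha^k\le(1+c\eps)\alpha^j$. At least $c_0n/N$ frames have $k\in[n,2n]$. By \eqref{pz} and Lemma \ref{l2},
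\[
\av{m^1Q^1+m^2Q^2}\le\av W+c-c_0N^{1/2}.
\]
Because of the tie, $h^\ell=m^\ell$ for $\ell=1,2$, and the lemma follows.
\end{proof}

\section{The HJB equation}\label{s5}

We first record a discrete Bellman equation. Let $N>0$, and let $X$ range over a family of random variables with $\sup\E|X|<\infty$. The map
\begin{equation}\label{bell}
f\ \mapsto\ \frac{w^++N\sup_X\E f(w^++X)}{N+1}
\end{equation}
preserves $\cG$, is monotone, and is a contraction in the uniform metric. Its fixed point $v\in\cG$ satisfies
\begin{equation}\label{bell2}
\sup_XN\,\E[v(w+X)-v(w)]\le v(w)-w^+\quad\text{on }\R,\ \text{ with equality on }\R_+ .
\end{equation}
For $w<0$ the inequality follows from the case $w=0$, since $v$ is nondecreasing.

We now prove Proposition \ref{p1}. The main point is that the process has no negative jumps and the cost is linear. On a lattice, this reduces the equation to the iteration of one convex map.

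\medskip\noindent{\bf Step 1. Comparison.}
Let $g$ be a subsolution, $f$ a supersolution, $p(w)=w+e^{-w}$ and $\gamma>0$. The function $F=g-f-\gamma p$ attains its maximum over $\R_+$ at some $w_0$. We have $F'(w_0)=0$, even if $w_0=0$, and $F''(w_0)\le0$. By \eqref{taylor}, $\cL_\theta F(w_0)\le0$ for every one-sided $\theta$. Hence
\[
g(w_0)-f(w_0)\le\HH_\cK g(w_0)-\HH_\cK f(w_0)\le2M\gamma .
\]
So $g-f\le\gamma(p+2M)$ on $\R_+$. Letting $\gamma\to0$ proves part 1. It also shows that a solution is unique and satisfies $u(0)=\sfV(\cK)$.

\medskip\noindent{\bf Step 2. A lattice problem.}
Let $b^*$ be the drift of $\theta^*$, and fix $\lambda>\Phi^*$, so that $\psi_{\theta^*}(\lambda)>1$. For $\eta>0$ and $\theta\in\cK$, put $\nu_i=\nu([i\eta,(i+1)\eta))+M\eta1_{\{i=0\}}$ and
\[
\cL^\eta_\theta f(w)=b\,\frac{f(w)-f(w-\eta)}\eta+\sum_{i\ge0}\nu_i\,\frac{f(w+(i+1)\eta)-2f(w+i\eta)+f(w+(i-1)\eta)}{\eta^2}.
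\]
The coefficient of $f(w-\eta)$ is $(\nu_0-b\eta)/\eta^2\ge0$. For $i\ge1$, the coefficient of $f(w+i\eta)$ is $(\nu_{i-1}-2\nu_i+\nu_{i+1})/\eta^2$, which is nonnegative because the density of $\nu$ is convex.

So for a large $N$ independent of $\theta$, we can write $\cL_\theta^\eta f(w)=N\E[f(w+X_\theta)-f(w)]$. Here $X_\theta$ takes values in $\{-\eta,0,\eta,2\eta,\dots\}$ and $N\E X_\theta=b$. Let $v$ be the corresponding fixed point of \eqref{bell}. The inequality $f(w)\ge w+b^*$ is preserved by \eqref{bell}, so it holds for $v$.

Put $g_j=v(j\eta)-j\eta$ for $j\ge-1$. This sequence is bounded and nonincreasing, $g_{-1}=g_0+\eta>b^*$, and
\begin{equation}\label{lat}
g_j=\frac1{N+1}\sup_{\theta\in\cK}\big\{b+N\,\E g_{j+X_\theta/\eta}\big\},\qquad j\ge0 .
\end{equation}

\medskip\noindent{\bf Step 3. Log-concavity.}
For each $z\in\R$, by contraction, \eqref{lat} has a unique bounded solution whose term of index $-1$ equals $z$. Denote its term of index $0$ by $\Psi(z)$. Value iteration shows that $\Psi$ is convex and nondecreasing. Constants give $\Psi(b^*)=b^*$. Every left shift of $(g_j)$ solves \eqref{lat}, so by uniqueness
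\[
g_j=\Psi(g_{j-1}),\qquad j\ge0 .
\]
For small $\eta$ we have $\cL^\eta_{\theta^*}e^{-\lambda w}\ge e^{-\lambda w}$. So for $z\ge b^*$, the sequence $b^*+(z-b^*)e^{-\lambda\eta(j+1)}$ is a subsolution of \eqref{lat}. Hence $\Psi(z)-b^*\ge e^{-\lambda\eta}(z-b^*)$. By convexity, every chord of $\Psi$ over $[b^*,\infty)$ has slope at least $e^{-\lambda\eta}$.

Put $y_j=(g_{j-1}-g_j)/\eta$ for $j\ge0$, so that $y_0=1$. The ratio $\gamma_j=y_{j+1}/y_j$ is the slope of the chord of $\Psi$ over $[g_j,g_{j-1}]$. By induction, $y_j>0$ and $\gamma_j\ge e^{-\lambda\eta}$. Also $\gamma_j\le1$, since $v$ is convex. The intervals $[g_j,g_{j-1}]$ move to the left as $j$ grows, so $\gamma_j$ is nonincreasing. Thus $(y_j)$ is log-concave.

The second differences of $v$ are $\Delta_j=(y_j-y_{j+1})/\eta=y_j(1-\gamma_j)/\eta$. It follows that
\begin{equation}\label{reg}
0\le\Delta_j\le\lambda,\qquad \Delta_{j+1}\ge e^{-\lambda\eta}\Delta_j .
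\end{equation}
The equation at $w=0$ gives $0\le v(0)\le2M\lambda$ for $\eta\le1$. So $\eta\sum_jy_j\le g_{-1}-b^*$ is bounded uniformly in $\eta$.

\medskip\noindent{\bf Step 4. Passage to the limit.}
Define $u_\eta$ by $u_\eta=v(0)$ on $(-\infty,0]$, $u_\eta'(0)=0$, and $u_\eta''=\Delta_j$ on $[j\eta,(j+1)\eta)$. Then $u_\eta'(j\eta)=1-y_j$ and $|u_\eta(j\eta)-v(j\eta)|\le\eta$. Moreover, $\cL^\eta_\theta v(j\eta)=\cL_\theta u_\eta(j\eta)+M\eta\Delta_j$. Therefore
\begin{equation}\label{approx}
|\HH_\cK u_\eta(w)-u_\eta(w)+w|\le(1+M\lambda)\eta,\qquad w=0,\eta,2\eta,\dots
\end{equation}
By \eqref{reg} and Helly's theorem, along a sequence $\eta\to0$ we have $u_\eta\to u$ and $u'_\eta\to u'$ locally uniformly, and $u_\eta''\to u''$ at the continuity points of $u''$. Here $e^{\lambda w}u''(w)$ is nondecreasing, and we take it right-continuous. The bound on $\eta\sum y_j$ shows that $1-u'$ is integrable on $\R_+$. Thus $u\in\cD_\lambda$, and $1-u'$ inherits log-concavity from $(y_j)$. Since $\int u_\eta''=\int u''=1$, Scheff\'e's lemma gives $u_\eta''\to u''$ in $L^1$.

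For every one-sided mode, every function $F$ and every $t>0$,
\begin{equation}\label{split}
\int|F|\,d\nu\le M\sup_{[0,t]}|F|+\frac Mt\|F\|_{L^1}.
\end{equation}
Let $w>0$ be a continuity point of $u''$, and let $w_\eta\to w$ be lattice points. Apply \eqref{split} to $F=u_\eta''(w_\eta+\cdot)-u''(w+\cdot)$. Let $\eta\to0$ and then $t\to0$. The first term vanishes by the monotonicity in \eqref{reg} and the continuity of $u''$ at $w$. The second vanishes by $L^1$ convergence. So $\HH_\cK u_\eta(w_\eta)\to\HH_\cK u(w)$, and \eqref{approx} gives \eqref{hjb} at $w$.

The bound \eqref{split} also shows that $\HH_\cK u$ is right-continuous. Hence \eqref{hjb} holds for all $w\ge0$. By uniqueness, $u$ does not depend on the choice of $\lambda>\Phi^*$, so $u\in\cD_{\Phi^*}$. \qed

\section{The upper and lower bounds}\label{s6}

Let $v^n$ be the fixed point of \eqref{bell} with $N=n$ and with the variables $X$ of \eqref{gen}. It is the value function of the problem of maximizing $U^n$, so $v^n(0)=\sup_aU^n(a)\le c$. Nearly maximizing feedback controls can be taken piecewise constant in $w$, because \eqref{gen} is Lipschitz in $w$ uniformly in $\pi$ for $f\in\cG$. By Theorem \ref{t1},
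\begin{equation}\label{red}
v^n(0)-cr_n\le V^n\le v^n(0)+c\eps .
\end{equation}

\begin{lemma}\label{l6}
Let $f\in\cD$ and $\delta,\gamma\ge0$.
\begin{enumerate}
\item If $\HH_{\cK^n}f(w)\le f(w)-w+\gamma$ on $\R_+$, then $v^n(0)\le f(0)+\gamma$.
\item If $\HH_{\cK^n}f(w+\delta)\ge f(w+\delta)-w-\gamma$ on $\R_+$, then $v^n(0)\ge f(0)-\gamma$. If a feedback control attains this inequality, then $U^n(a)\ge f(0)-\gamma$ for that control.
\end{enumerate}
\end{lemma}

\begin{proof}
In part 1, the map \eqref{bell} does not increase $f+\gamma$, so $v^n\le f+\gamma$. In part 2, put $g(w)=f(w^++\delta)-\gamma$. Then $g(w+X)\ge f(w+X+\delta)-\gamma$. Hence $g(w)\le(1-\alpha)w+\alpha\sup_X\E g(w+X)$ on $\R_+$, and the same holds without the supremum for the given control. Iterate this inequality and use $g(0)\ge f(0)-\gamma$.
\end{proof}

Put $e_x(s)=\lambda e^{-\lambda(s-x)}1_{\{s\ge x\}}$. If $f\in\cD_\lambda$, then $f''$ is a mixture of the functions $e_x$, with mixing measure $\lambda^{-1}e^{-\lambda x}d(e^{\lambda x}f''(x))$. This is a probability measure, since $\int f''=1$. In particular, for $t\ge0$,
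\begin{equation}\label{dl}
f''\le\lambda(1-f')\le\lambda,\qquad f''(w+t)\ge e^{-\lambda t}f''(w)\ge f''(w)-\lambda^2t .
\end{equation}
Although $f''$ may have upward jumps, this one-sided regularity is enough to compare modes after a shift.

\begin{lemma}\label{l7}
Let $\lambda\ge1$, $f\in\cD_\lambda$ and $d(\theta,\theta')<\delta\le1/\lambda$. Then for all $w$,
\[
\cL_{\theta'}f(w)\le\cL_\theta f(w+\delta)+c\lambda\delta\big(1+(\cL_\theta f(w+\delta))^+\big).
\]
\end{lemma}

\begin{proof}
Beyond $1/\delta$ the density of $\nu'$ is at most $M\delta$. So for every $x$ and $t\ge0$,
\[
\nu'([x,x+t])\le\nu([x-\delta,x+t+\delta])+\delta+M\delta t .
\]
Integrating against $\lambda^2e^{-\lambda t}dt$ gives
\[
\int e_x\,d\nu'\le e^{2\lambda\delta}\int e_{x-\delta}\,d\nu+(\lambda+M)\delta .
\]
Mixing over $x$, we obtain
\[
\int f''(w+s)\,\nu'(ds)\le e^{2\lambda\delta}\int f''(w+\delta+s)\,\nu(ds)+c\lambda\delta .
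\]
The integral on the right is at most $(\cL_\theta f(w+\delta))^++M$. Finally, $b'f'(w)\le bf'(w+\delta)+\delta+M\lambda\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
\emph{Part 1.} We may assume that $d_n<1$. Take $\delta\in(d_n,1)$ and $\lambda=\delta^{-1/2}$. We consider two kinds of functions $f$: the function $v^n$, and supersolutions for $\cK$ with $f(0)\le2M+1$. Each satisfies
\begin{equation}\label{sup}
\cL_\theta f(w)\le f(w)-w^+\qquad\text{for all }w\in\R,
\end{equation}
with $\theta$ ranging over $\cK^n$ in the first case and over $\cK$ in the second. For $v^n$ this is \eqref{bell2}. For a supersolution and $w<0$, it holds because $\nu$ has a nonincreasing density, so that $\cL_\theta f(w)\le\cL_\theta f(0)\le f(0)$.

Define $g(w)=\int_0^\infty\lambda e^{-\lambda t}f(w-t)\,dt$. Then $g(0)=f(0)$. Also $g''=\int e_x\,df'(x)$, so $g\in\cD_\lambda$. Averaging \eqref{sup} gives
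\[
\cL_\theta g(w)\le g(w)-w^++1/\lambda\le c .
\]
Each mode $\theta'$ in the other of the two sets is at distance less than $\delta$ from one of these $\theta$. By Lemma \ref{l7}, for $w\ge0$,
\[
\cL_{\theta'}g(w)\le g(w+\delta)-w-\delta+1/\lambda+c\lambda\delta\le g(w)-w+c\sqrt\delta .
\]
For $f=v^n$, this says that $g+c\sqrt\delta$ is a supersolution for $\cK$. Hence $\sfV(\cK)\le v^n(0)+c\sqrt\delta$. For $f$ a supersolution, Lemma \ref{l6}(1) gives $v^n(0)\le f(0)+c\sqrt\delta$. Thus $|v^n(0)-\sfV(\cK)|\le cd_n^{1/2}$, and \eqref{red} gives the estimate.

The statement about $\cK^n_+$ follows from $d_{\rm H}(\cK^n,\cK^n_+)\le\eps$. The closed nonempty subsets of a compact metric space form a compact space under $d_{\rm H}$. So every subsequence of $\cK_+^n$ has a convergent subsequence, which gives the statement about limit points.

\emph{Part 2.} Let $\lambda=\max(1,\Phi^*)$, so that $u\in\cD_\lambda$ and $|\cL_\theta u|\le c$ for all modes. We may assume that $d_n<\delta\le1/\lambda$, as the claims are trivial for larger $\delta$. Apply Lemma \ref{l7} in both directions and use \eqref{hjb}. For $w\ge0$,
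\begin{align*}
\HH_{\cK^n}u(w)&\le\HH_\cK u(w+\delta)+c\delta\le u(w)-w+c\delta,\\
\HH_{\cK^n}u(w+\delta)&\ge\HH_\cK u(w)-c\delta\ge u(w+\delta)-w-c\delta .
\end{align*}
By Lemma \ref{l6}, $|v^n(0)-u(0)|\le c\delta$, and the control in the statement has $U^n(a)\ge u(0)-c\delta$. Now use \eqref{red} and Theorem \ref{t1}(2).
\end{proof}

\section{The diffusion and two-moment limits}\label{s7}

If $\pi\in\Pi^n$ and $\theta(\pi)=(b,\nu)$, then the mass of $\nu$ is
\begin{equation}\label{mass}
\tfrac n2\E X^2=\sum_\ell q^{\pi^\ell}+\tfrac12\eps^2b^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t3}]
We have $|X|\le\eps\max(1,\sum_\ell J^\ell)$ and $\rho_n\ge c_0\eps$. So every $(b,\nu)\in\cK^n$ satisfies
\begin{equation}\label{kp}
\int\min(1,|s|)\,\nu(ds)\le\tfrac n2\E[X^2\min(1,|X|)]\le c\rho_n .
\end{equation}
By \eqref{mass}, \eqref{kp} and Markov's inequality, $d_{\rm H}(\cK^n,\cK_{\rm diff})\le c(\delta_n+\sqrt{\rho_n})$. Part 1 now follows from Theorem \ref{t2}(1).

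In part 2, the set $\cK_{\rm diff}$ is nondegenerate, so $u$ exists. Equation \eqref{loc} can be written as
\begin{equation}\label{min}
u''(w)=\min_{(b,q)\in K}\frac{u(w)-w-bu'(w)}q,\qquad w\ge0 .
\end{equation}
Hence $u''$ is bounded and Lipschitz on $\R_+$. It vanishes on the negative half line. Thus for $w\ge0$ and all $s$,
\[
u''(w+s)\le u''(w)+c\min(1,|s|).
\]
The corresponding lower bound holds if $w\ge\eps$ and $s\ge-\eps$. By \eqref{mass} and \eqref{kp}, both parts of Lemma \ref{l6} apply with $\delta=\eps$ and $\gamma=c(\rho_n+\delta_n)$. This gives $|v^n(0)-u(0)|\le c(\rho_n+\delta_n)$, and \eqref{red} proves part 2.

In part 3, we have $v^n(0)=u(0)+O(\eps)$. A centered variable $\chi$ satisfies $\E|\chi|\ge(\E\chi^2)^2/\E|\chi|^3$. So in the case of a tie Theorem \ref{t1}(3) applies, and gives $V^n\le v^n(0)-c_0n^{-1/4}$. The remaining bounds follow from \eqref{red}.
\end{proof}

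\begin{proof}[Proof of Theorem \ref{t4}]
\emph{Part 1.} Equation \eqref{mom} is \eqref{hjb} for the nondegenerate set $\{(b,q\tau_z):(b,q)\in K,\ z\ge0\}$. By Proposition \ref{p1}, it has a unique solution $\bar u$, which lies in $\cD_\lambda$ for some $\lambda$.

By \eqref{dl}, $\int\bar u''(w+s)\tau_z(ds)\le e^{\lambda\eps}\cM\bar u(w)$ for all $z\ge-\eps$. With \eqref{mass}, this gives $\HH_{\cK^n}\bar u\le\bar u-w+c\eps$ on $\R_+$. By Lemma \ref{l6}(1), $v^n(0)\le\bar u(0)+c\eps$.

For the lower bound, fix $w\ge0$. Let $(b,q)=\sum_\ell(b^\ell,q^\ell)$, with $(b^\ell,q^\ell)\in K^\ell$, attain the maximum in \eqref{mom}. Choose $z\ge0$ with $\int\bar u''(w+s)\tau_z(ds)\ge\cM\bar u(w)-\eps$. Put
\[
z'=z+4M\eps/\min_\ell m^\ell,\qquad t^\ell=2q^\ell\eps^2/z'\le\eps m^\ell/2 .
\]
Let $Y^\ell$ be independent with mean zero and values in $\{-t^\ell,z'\}$, so that $\E(Y^\ell)^2=2q^\ell\eps^2$. The variable $J^\ell=m^\ell+\eps b^\ell+Y^\ell/\eps$ is nonnegative, and its law belongs to $\Pi^{\ell n}$. For these laws $X=\eps^2b+\sum_\ell Y^\ell$.

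Let $(D_1,D_2)$ be independent of these variables and uniform on the triangle $D_1,D_2\ge0$, $D_1+D_2\le1$. The integral formula for a second divided difference gives
\[
n\,\E[\bar u(x+Y^\ell)-\bar u(x)]=q^\ell\,\E\,\bar u''(x-t^\ell D_1+z'D_2).
\]
Start at $w+\eps$ and add the terms of $X$ one at a time. Using convexity for the term $\eps^2b$, we get
\[
n\,\E[\bar u(w+\eps+X)-\bar u(w+\eps)]\ge b\,\bar u'(w+\eps)+\sum_\ell q^\ell\,\E\,\bar u''(w+zD_2+R^\ell),
\]
where
\[
R^\ell=\eps+\eps^2b+\sum_{i<\ell}Y^i-t^\ell D_1+(z'-z)D_2 .
\]
Since $\sum_\ell t^\ell\le\eps/2$, we have $R^\ell\ge0$. Also $\E R^\ell\le c\eps$, and $zD_2$ has law $\tau_z$. By \eqref{dl} and \eqref{mom}, the right side above is at least $\bar u(w+\eps)-w-c\eps$. Lemma \ref{l6}(2) gives $v^n(0)\ge\bar u(0)-c\eps$, and \eqref{red} proves part 1.

\emph{Part 2.} Since $\cM\bar u\ge\bar u''$, the function $\bar u$ is a supersolution of \eqref{loc}. So $F=\bar u-u\ge0$. If $u''$ is nonincreasing on $\R_+$, then $\cM u=u''$ there, and $\bar u=u$ by uniqueness.

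Conversely, suppose that $F(0)=0$. At each $w$, a maximizer $(b,q)$ in \eqref{loc} satisfies $qF''+bF'\le F$. Thus $F''\le c(F+|F'|)$. The Lipschitz function $G=F+(F')^+$ then satisfies $G(0)=0$ and $G'\le cG$ almost everywhere. By Gronwall's lemma, $F\equiv0$.

So $u$ solves both \eqref{loc} and \eqref{mom}. Since $q>0$ on $K$, this forces $\cM u=u''$ on $\R_+$. Where the Lipschitz function $u''$ is differentiable,
\[
\int u''(w+s)\,\tau_z(ds)=u''(w)+\tfrac13zu'''(w)+o(z)\qquad\text{as }z\downarrow0 .
\]
Hence $u'''\le0$ almost everywhere, and $u''$ is nonincreasing.

\emph{Part 3.} Let $\Phi$ be the positive root of $q_1\Phi^2-b_1\Phi=1$. The condition $b_2(b_2-b_1)\le q_1$ is equivalent to $1+b_2\Phi\ge0$. Indeed, both hold if $b_2\ge0$. If $b_2<0$, both say that $q_1x^2-b_1x\ge1$ at $x=-1/b_2$.

By \eqref{min}, $u''=\min(G_1,G_2)$, where $G_i=(u-w-b_iu')/q_i$. These functions are continuously differentiable on $\R_+$, with
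\[
q_iG_i'=-(1-u')-b_iu'' .
\]
By Proposition \ref{p1} and \eqref{dl}, $0\le u''\le\Phi(1-u')$. So if $1+b_2\Phi\ge0$, then both $G_i$ are nonincreasing, and so is $u''$.

Now suppose that $1+b_2\Phi<0$. The function \eqref{single} for the first mode is a subsolution. Hence
\begin{equation}\label{lb}
u(w)\ge w+b_1+e^{-\Phi w}/\Phi,
\end{equation}
and in particular $u(0)\ge q_1\Phi>0$. It follows that $G_2(0)<G_1(0)$. As $w\to\infty$, we have $u'\to1$ and $u''\to0$, so eventually the first mode is the only maximizer in \eqref{loc}. Let $w^*\in(0,\infty)$ be the last point at which $u''=G_2$.

On $[w^*,\infty)$ the equation is linear and $u-w$ is bounded. So $u=w+b_1+Ae^{-\Phi w}$ there, with $A>0$ by \eqref{lb}. Thus $u''(w^*)=\Phi(1-u'(w^*))>0$, and
\[
q_2G_2'(w^*)=-(1-u'(w^*))(1+b_2\Phi)>0 .
\]
For $w$ slightly less than $w^*$ we obtain $u''(w)\le G_2(w)<G_2(w^*)=u''(w^*)$. So $u''$ is not nonincreasing, and part 2 gives $\bar u(0)>u(0)$.
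\end{proof}

\end{document}
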